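\documentclass[onecolumn,amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}
\title{Nonsingular rotating and Euler-Heisenberg black holes in cubic Palatini gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study charged black holes in the metric-affine theory $f=\cR-\frac14\ell^4\cR R_{\mu\nu}R^{\mu\nu}$ with a minimally coupled electromagnetic field. For Maxwell electrodynamics, the solutions having a weak-field region correspond one-to-one to those of Einstein-Maxwell theory, through a conformal factor that the field equations fix explicitly. The Kerr-Newman metric thus yields an exact rotating solution in closed form. We prove that, for every mass, spin and non-zero charge, this space-time is complete for time-like, null and space-like geodesics and for observers of bounded acceleration, and that all its polynomial curvature invariants, with any number of derivatives, are bounded. Coupled to Euler-Heisenberg electrodynamics, the same theory has static solutions with these properties for every positive value of the nonlinear coupling. This goes beyond the nonsingular black holes of Guerrero and Rubiera-Garcia, which are static and generically have divergent curvature. The inner horizon and, with rotation, the closed time-like curves of the Kerr-Newman geometry persist.
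\end{abstract}

\maketitle

\section{Introduction} \label{sec:I}

The black holes of General Relativity (GR) are remarkably simple. The Kerr-Newman family describes them with a mass, a spin and a charge, and its geometry is known all the way to the ring where the curvature blows up and some geodesics terminate \cite{Carter}. Such a breakdown is no accident of symmetry, as the singularity theorems show \cite{Penrose}. A theory that is to cure it must pass several independent tests. Geodesics should be complete, and so should the world-lines of observers with bounded acceleration, which is a stronger demand \cite{Geroch}. The curvature should stay bounded. Finally, none of this should depend on a tuning of the mass or on the absence of rotation.

Much has been achieved in spherical symmetry, where regular charged black holes follow from non-minimal couplings \cite{CanoMurcia} or from quasi-topological and non-polynomial actions \cite{Bueno,Colleaux,CCV}. Less is known with rotation. Rotating regular metrics are usually postulated rather than derived \cite{TorresFayos,SimpsonVisser}, while the Kerr-Levi-Civita vacuum has no curvature singularity but is not asymptotically flat \cite{KLC}. Following Narlikar and Kembhavi \cite{Narlikar}, Bambi, Modesto and Rachwa{\l} showed that the Schwarzschild and Kerr singularities can be sent to infinity by a divergent conformal factor \cite{BMR}. This is the geometric mechanism that will operate here. In their Weyl-invariant theories, however, the factor is a choice of gauge, and the field equations admit the singular metric equally well.

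A different route is offered by Ricci-based gravities (RBGs), whose actions depend on the metric and on the Ricci tensor of an independent connection (see \cite{Review} for a review). Guerrero and Rubiera-Garcia \cite{GRG} coupled two of them, quadratic $f(\cR)$ and Eddington-inspired Born-Infeld (EiBI) gravity, to Euler-Heisenberg (EH) electrodynamics. They obtained static black holes whose causal geodesics are complete for all masses and charges. The curvature of these solutions is nevertheless unbounded. In the $f(\cR)$ case it diverges at the inner boundary. In the EiBI case it diverges at a wormhole throat that geodesics have to cross, unless the mass is tuned to the charge, as had been found earlier for Maxwell fields \cite{OR}. They also left open whether singularity avoidance survives rotation. Exact rotating solutions of RBGs were subsequently built \cite{RotEiBI,Infinite} by mapping solutions of GR \cite{Mapping}, but without establishing that they are complete and of bounded curvature.

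The aim of this work is to remove the curvature divergences and to include rotation, using a single polynomial RBG with one length scale $\ell$. We shall call a space-time \emph{regular} when it is analytic and
\begin{enumerate}
\item[(R1)] every scalar polynomial in the Riemann tensor of the metric and its covariant derivatives is bounded;
\item[(R2)] every time-like, null and space-like geodesic is complete;
\item[(R3)] every inextendible time-like curve of bounded acceleration has infinite proper length in both directions.
\end{enumerate}
Our main result is that the theory (\ref{eq:action}), coupled to Maxwell electrodynamics, has the exact asymptotically flat rotating solution (\ref{eq:rot}), whose maximal extension is regular for every mass $M$, spin parameter $a$ and charge $Q\neq0$. To our knowledge these are the first rotating black holes of an RBG shown to be both complete and of bounded curvature. We also prove that, for the EH field used in \cite{GRG}, the same theory has regular static solutions for every $M$, every $Q\neq0$ and every positive EH coupling. We do not obtain rotating solutions with a non-zero EH coupling.

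The paper is organized as follows. Sec.~\ref{sec:II} presents the gravity and matter sectors. In Sec.~\ref{sec:III} we derive the rotating solution and prove (R1)--(R3). The EH solutions are treated in Sec.~\ref{sec:IV}, and Sec.~\ref{sec:V} discusses the scope of the results.

\section{Theoretical framework} \label{sec:II}

\subsection{Cubic Ricci-based gravity}

Let $g_{\mu\nu}$ be the space-time metric and $\Gamma$ an independent torsion-free connection. We define the matrix ${P^\mu}_\nu=g^{\mu\alpha}R_{(\alpha\nu)}(\Gamma)$ and its invariants $\cR=\mathrm{tr}\,P$ and $\cQ=\mathrm{tr}\,P^2$. The action is
\begin{equation} \label{eq:action}
\mathcal{S}=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,f(\cR,\cQ)+\mathcal{S}_m(g_{\mu\nu},\psi_m)\ ,\qquad f=\cR\left(1-\frac{\ell^4}{4}\cQ\right),
\end{equation}
with $\kappa^2=8\pi$ and $\ell>0$. Matter does not couple to $\Gamma$, so free particles follow the geodesics of $g_{\mu\nu}$. As in any Palatini $f(\cR,\cQ)$ theory \cite{OST,Review}, the variations with respect to metric and connection give
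\begin{equation} \label{eq:eom}
ZP-\frac f2\,I=\kappa^2\hat T\ ,\qquad \nabla^\Gamma_\lambda\left(\sqrt{-g}\,{Z^\mu}_\alpha g^{\alpha\nu}\right)=0\ ,
\end{equation}
where $\hat T$ is the matrix ${T^\mu}_\nu$ and
\begin{equation} \label{eq:Z}
Z=f_\cR I+2f_\cQ P=\left(1-\frac{\ell^4}{4}\cQ\right)I-\frac{\ell^4}{2}\cR P\ .
\end{equation}
For invertible $Z$, the second of Eqs.~(\ref{eq:eom}) states that $\Gamma$ is the Levi-Civita connection of the metric $q_{\mu\nu}$ defined by
\begin{equation} \label{eq:q}
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,{Z^\mu}_\alpha g^{\alpha\nu}\ .
\end{equation}
The trace of the first one is
\begin{equation} \label{eq:trace}
\cR\left(1+\frac{\ell^4}{4}\cQ\right)=-\kappa^2\,\mathrm{tr}\,\hat T\ .
\end{equation}

\subsection{Maxwell and Euler-Heisenberg electrodynamics}

As in \cite{GRG}, the matter Lagrangian is $\varphi(X)/8\pi$ with
\begin{equation}
\varphi=X+\beta X^2\ ,\qquad X=-\frac12F_{\mu\nu}F^{\mu\nu}\ ,\qquad \beta\geq0\ .
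\end{equation}
The EH term quadratic in the pseudoscalar invariant is omitted, since it does not affect electrostatic solutions. For a static, spherically symmetric electric field of charge $Q$, on spheres of area $4\pi r^2$, one has
\begin{equation} \label{eq:NED}
X(1+2\beta X)^2=\frac{Q^2}{r^4}\ ,
\end{equation}
and $\kappa^2\hat T=\mathrm{diag}(T_+,T_+,T_-,T_-)$ with
\begin{equation} \label{eq:Tpm}
T_+=-X(1+3\beta X)\ ,\qquad T_-=X(1+\beta X)\ .
\end{equation}
These satisfy the conservation law $dT_+=2(T_--T_+)\,dr/r$.

For $\beta=0$ we need three facts that hold without any symmetry. Maxwell's equations are conformally invariant. Under $g_{\mu\nu}=S\,q_{\mu\nu}$ one has $\hat T(g)=S^{-2}\hat T(q)$. The eigenvalues of $\hat T$ are $(-\rho,-\rho,\rho,\rho)$ with $\rho\geq0$, so that $\mathrm{tr}\,\hat T=0$ and $\mathrm{tr}\,\hat T^2=4\rho^2$.

\section{Rotating solutions with a Maxwell field} \label{sec:III}

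\subsection{Derivation of the solution}

Set $\beta=0$, and consider a solution on a connected manifold having $\ell^4|\cQ|<4$ at some point. By (\ref{eq:trace}), the closed sets $\{\cR=0\}$ and $\{\ell^4\cQ=-4\}$ cover the manifold. On the first one $f=0$ and $Z=\sigma I$, with $\sigma=1-\ell^4\cQ/4$, so (\ref{eq:eom}) gives $\sigma^2\cQ=4\kappa^4\rho^2\geq0$. The two sets are therefore disjoint, and $\cR=0$ everywhere. The density $\sqrt{-g}\,\sigma g^{\mu\nu}$ is parallel and non-zero at one point, so $\sigma$ never vanishes and is positive. Writing $S=1/\sigma$, Eqs.~(\ref{eq:q}) and (\ref{eq:eom}) become
\begin{equation} \label{eq:EM}
g_{\mu\nu}=S\,q_{\mu\nu}\ ,\qquad {R^\mu}_\nu(q)=S{P^\mu}_\nu=\kappa^2S^2\,{T^\mu}_\nu(g)=\kappa^2\,{T^\mu}_\nu(q)\ .
\end{equation}
Hence $(q_{\mu\nu},F_{\mu\nu})$ solves the Einstein-Maxwell equations. Let $\pm\cP$, with $\cP\geq0$, be the eigenvalues of ${R^\mu}_\nu(q)$. Then $\cQ=4\cP^2/S^2$, and the definition of $\sigma$ reads $S^2-S=\ell^4\cP^2$. Its only positive root is
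\begin{equation} \label{eq:S}
S=\frac12\left(1+\sqrt{1+\ell^4R_{\mu\nu}(q)R^{\mu\nu}(q)}\right).
\end{equation}

Conversely, take any Einstein-Maxwell solution, define $S$ by (\ref{eq:S}), and let $g_{\mu\nu}=S\,q_{\mu\nu}$ and $\Gamma=\Gamma(q)$. Then $\cR=0$, $f=0$ and $Z=I/S$, so that (\ref{eq:eom}) and Maxwell's equations hold. The correspondence is thus one-to-one. It is an instance of the mapping method \cite{Mapping} in which the matter Lagrangian is the same on both sides.

Since $\kappa^2\rho=\cP/S^2$, all these solutions obey
\begin{equation} \label{eq:bounds}
0\leq\ell^4\cQ=4\left(1-\frac1S\right)<4\ ,\qquad \kappa^2\ell^2\rho=\sqrt{\frac{S-1}{S^3}}\leq\frac{2}{3\sqrt3}\ .
\end{equation}

We now take for $q_{\mu\nu}$ the Kerr-Newman metric. Denoting its radial coordinate by $x$, we introduce
\begin{equation}
y=a\cos\theta\ ,\qquad\Sigma=x^2+y^2\ ,\qquad\Delta=x^2-2Mx+a^2+Q^2\ .
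\end{equation}
In this case $\cP=Q^2/\Sigma^2$, and we arrive at the exact solution
\begin{align}
ds^2&=\frac12\left(1+\sqrt{1+\frac{4\ell^4Q^4}{\Sigma^4}}\right)\Big[-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}\,dx^2 \nonumber\\
&\qquad\qquad+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left((x^2+a^2)\,d\phi-a\,dt\right)^2\Big]\ , \label{eq:rot}\\
F&=-d\left[\frac{Qx}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)\right].
\end{align}
A duality rotation adds a magnetic charge without changing the metric. From now on $Q\neq0$, while $M$ and $a$ are arbitrary.

\subsection{Properties of the solution: radial function and horizons}

The role of the squared radial function is played by
\begin{equation} \label{eq:N}
N\equiv S\Sigma=\frac{\Sigma^2+\sqrt{\Sigma^4+4\Sigma_c^4}}{2\Sigma}\ ,\qquad\Sigma_c=\ell|Q|\ ,
\end{equation}
which satisfies
\begin{equation} \label{eq:Nbounds}
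\frac12\left(\Sigma+\frac{\Sigma_c^2}{\Sigma}\right)\leq N\leq\Sigma+\frac{\Sigma_c^2}{\Sigma}\ ,\qquad\left|\frac{dN}{d\Sigma}\right|\leq\frac{N}{\Sigma}\ .
\end{equation}
The energy density is $\kappa^2\rho=Q^2/N^2$. As $\Sigma$ decreases, $N$ reaches the minimum $(3\sqrt3/2)^{1/2}\Sigma_c$, where (\ref{eq:bounds}) is saturated, and then grows without bound. For $a=0$ this minimum is a wormhole throat. The energy density tends to zero at $\Sigma=0$, where in GR it diverges.

Far away $S=1+\ell^4Q^4/x^8+\ldots$, so the mass, angular momentum and charge are those of the Kerr-Newman seed. Being conformally invariant, the light paths, ergoregions and horizons are also unchanged. The horizons are the roots of $\Delta$, and the solution is a black hole when $M\geq\sqrt{a^2+Q^2}$.

Because $S$ is analytic and positive for $\Sigma>0$, the metric (\ref{eq:rot}) is analytic on the whole maximal Kerr-Newman manifold \cite{BL,Carter,ONeill}. There $x$ takes all real values if $a\neq0$ and positive values if $a=0$, the set $\Sigma=0$ being excluded. We shall refer to this set as the ring in both cases. We use the following standard features of that manifold.

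The functions $x,\theta$ and the Killing fields $\partial_t,\partial_\phi$ are globally defined. Each connected region with $\Delta\neq0$ (a block) is covered by the coordinates of (\ref{eq:rot}). Each block lies in an ingoing and in an outgoing chart, with coordinates
\begin{equation} \label{eq:EF}
\tilde t=t+s\int\frac{x^2+a^2}{\Delta}\,dx\ ,\qquad\tilde\phi=\phi+s\int\frac a\Delta\,dx\ ,\qquad s=\pm1\ ,
\end{equation}
which cover the full range of $x$. If $x_h$ is a double root of $\Delta$, each component of $\{x=x_h\}$ lies in one such chart. If $x_h$ is a simple root, then for small $\eta$ each component of $\{|x-x_h|<\eta\}$ is covered by a single Kruskal chart $(U,V,\theta,\psi)$. After rescaling $U$ and $V$ by a common analytic function of $x$, we may take
\begin{equation} \label{eq:Kruskal}
UV=x-x_h\ ,\qquad|V/U|=e^{2\kappa_ht}\ ,\qquad\psi=\phi-\Omega_ht\ .
\end{equation}
Here
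\begin{equation}
\Omega_h=\frac{a}{x_h^2+a^2}\ ,\qquad\kappa_h=\frac{\Delta_x(x_h)}{2(x_h^2+a^2)}\ .
\end{equation}
Note that $x_h\neq0$, because $\Delta(0)=a^2+Q^2>0$.

\subsection{Properties of the solution: inner behaviour and curvature} \label{sec:curv}

Instead of computing invariants one at a time, we exhibit a frame in which all of them are controlled at once. Around the ring we use polar coordinates (cf.~\cite{CMY}), $x=\varrho\cos\chi$ and $y=\varrho\sin\chi$, so that $\Sigma=\varrho^2$. Fix $\varrho_0>0$ so small that $\Delta$ and $\Sigma-2Mx+Q^2$ are positive for $\varrho\leq\varrho_0$, and that $\varrho_0<|a|$ if $a\neq0$. In this region an orthonormal frame is $\hat e_i=N^{-1/2}e_i$, with
\begin{equation} \label{eq:frame}
e_0=\frac{(x^2+a^2)\partial_t+a\partial_\phi}{\sqrt\Delta}\ ,\quad e_1=\sqrt\Delta\,\partial_x\ ,\quad e_2=\partial_\theta\ ,\quad e_3=\frac{\partial_\phi+a\sin^2\theta\,\partial_t}{\sin\theta}\ .
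\end{equation}
The only non-zero commutators of the $e_i$ are
\begin{equation} \label{eq:comm}
[e_1,e_0]=2x\,\partial_t-\frac{\Delta_x}{2\sqrt\Delta}\,e_0\ ,\qquad[e_2,e_3]=2y\,\partial_t-\cot\theta\,e_3\ ,
\end{equation}
where $\partial_t=(\sqrt\Delta\,e_0-a\sin\theta\,e_3)/\Sigma$. From (\ref{eq:N}) we have $N^{-1/2}=\varrho\,\nu(\varrho)$, with $\nu$ analytic and positive on $[0,\varrho_0]$.

Suppose first that $a\neq0$. Let $\cF$ be the algebra of smooth functions of $(\varrho,\chi)$ on the \emph{closed} cylinder $[0,\varrho_0]\times S^1$. Its elements are bounded, and it contains $\Delta^{\pm1/2}$, $\sin\theta$, $\cot\theta$ and $\nu^{\pm1}$. On such functions $\hat e_0$ and $\hat e_3$ act as zero, while
\begin{equation}
\hat e_1=\nu\sqrt\Delta\left(\cos\chi\,\varrho\partial_\varrho-\sin\chi\,\partial_\chi\right),\qquad\hat e_2=-\nu a\sin\theta\left(\sin\chi\,\varrho\partial_\varrho+\cos\chi\,\partial_\chi\right).
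\end{equation}
Thus each $\hat e_i$ maps $\cF$ into itself, and $\hat e_i(\ln\varrho\nu)\in\cF$. Now consider
\begin{equation}
[\hat e_i,\hat e_j]=N^{-1}[e_i,e_j]+\hat e_i(\ln\varrho\nu)\,\hat e_j-\hat e_j(\ln\varrho\nu)\,\hat e_i\ .
\end{equation}
The only singular coefficients in (\ref{eq:comm}) are $x/\Sigma$ and $y/\Sigma$. They appear here multiplied by $N^{-1/2}$, which turns them into $\nu\cos\chi$ and $\nu\sin\chi$. All the structure functions of the frame therefore belong to $\cF$, and by the Koszul formula so do the connection coefficients. The frame components of the Riemann tensor and of its covariant derivatives are polynomials in these coefficients and their $\hat e_i$-derivatives. Hence they lie in $\cF$ and are bounded.

For $a=0$, spherical symmetry lets us restrict to $|\theta-\pi/2|\leq\pi/4$. The same argument then applies, with $\cF$ the smooth functions of $(x,\theta)$ on this closed band and $0\leq x\leq\varrho_0$.

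Away from the ring, an invariant is a function of $(x,\theta)$ alone. It is the same in all the charts (\ref{eq:EF}), up to a sign if it is parity-odd. It is continuous for $\Sigma\geq\varrho_0^2$, horizons included, and it tends to zero as $|x|\to\infty$ by asymptotic flatness. It is therefore bounded there too, which proves (R1).

As an illustration, since $R(q)=0$ the Ricci scalar of the metric is $R(g)=-6S^{-3/2}\Box_qS^{1/2}$. Using $\Sigma\,\Box_q=\partial_x\Delta\partial_x+\partial_y(a^2-y^2)\partial_y$ and $S^{1/2}\approx\Sigma_c/\Sigma$, we find
\begin{equation} \label{eq:Rlimit}
\lim_{\varrho\to0}R(g)=-\frac{12}{\ell^2}\left(\frac{2a^2}{Q^2}+4\cos^2\chi-1\right),
\end{equation}
which does not depend on the mass. For $a=0$ (so $\chi=0$) this is $-36/\ell^2$. In terms of $r=N^{1/2}\approx\Sigma_c/x$, the inner region then takes the form
\begin{equation} \label{eq:Lif}
ds^2\approx-\frac{r^6}{\ell^4Q^2}\,dt^2+\ell^2\frac{dr^2}{r^2}+r^2d\Omega^2\ ,\qquad r\to\infty\ .
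\end{equation}
This is an asymptotically Lifshitz end \cite{KLM} with dynamical exponent $3$.

\subsection{Properties of the solution: geodesic behaviour and regularity} \label{sec:geo}

Let $u$ be an affine parameter and $p_\mu$ the momentum, normalized by $g^{\mu\nu}p_\mu p_\nu=k$, with $k=-1,0,1$ for time-like, null and space-like geodesics. The quantities $E=-p_t$ and $L=p_\phi$ are conserved. We define
\begin{equation} \label{eq:WK}
W=(x^2+a^2)E-aL\ ,\qquad K=p_\theta^2+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}=J^2-2aEL+a^2E^2\sin^2\theta\ ,
\end{equation}
where $J^2=p_\theta^2+L^2/\sin^2\theta$. The last form shows that Carter's function $K$ \cite{Carter} is smooth on the axis. Introduce a Mino-type parameter \cite{Mino} by $du=N\,d\tau$, and denote $d/d\tau$ by a prime. The geodesics are then the orbits with $h=0$ of the Hamiltonian
\begin{equation} \label{eq:h}
h=\frac12\left(\Delta p_x^2-\frac{W^2}{\Delta}+K-kN\right).
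\end{equation}
It follows that
\begin{equation} \label{eq:geo}
x'^2=W^2-\Delta(K-kN)\ ,\qquad y'^2\leq a^2K\ ,\qquad K'=2k\,yy'\,\frac{dN}{d\Sigma}\ .
\end{equation}
By continuity these relations also hold on the horizons and on the axis. For $ka\neq0$ the function $K$ is not conserved, so completeness cannot be read off from quadratures as in GR. We use estimates instead.

Consider a geodesic defined for $0\leq u<u_*<\infty$. We shall show that its final portion stays in a compact subset of the cotangent bundle, so that it can be continued beyond $u_*$. Below, $c$ stands for positive constants that may depend on the solution and on the curve, but not on $u$. Since $N\geq\Sigma_c$, the range of $\tau$ is finite.

\emph{The ring is not approached.} For $\varrho\leq\varrho_0$, the function $\Delta$ lies between positive constants and $W$ is bounded. Then (\ref{eq:geo}) gives $x'^2/\Delta+K\leq cN$, and hence $|x'|+|y'|\leq cN^{1/2}$. With (\ref{eq:Nbounds}),
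\begin{equation}
\left|\frac{d\Sigma}{du}\right|=\frac{2|xx'+yy'|}{N}\leq c\,\sqrt{\frac\Sigma N}\leq c\,\Sigma\ .
\end{equation}
So $\Sigma$ decreases at most exponentially in this region, and it has a positive lower bound on $[0,u_*)$.

\emph{The function $K$ is bounded.} From (\ref{eq:geo}) and (\ref{eq:Nbounds}),
\begin{equation} \label{eq:dK}
\left|\frac{dK}{du}\right|\leq\frac{2|yy'|}{\Sigma}\leq2|a|\sqrt{\frac K\Sigma}\ .
\end{equation}
Thus $\sqrt{1+K}$ grows at most linearly in $u$. By (\ref{eq:WK}), $J^2$ is bounded as well.

\emph{The radial coordinate converges.} With $\Sigma$ bounded below, $N/(1+x^2)$ lies between positive constants. The first of Eqs.~(\ref{eq:geo}) then gives $|x'|\leq c(1+x^2)$, so $dx/du$ is bounded and $x$ tends to a finite limit $x_*$. In particular, $N$ and its derivatives are bounded along the curve.

The angular variables and their momenta now lie in a compact set. To control the remaining variables we distinguish three cases.

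\emph{(a) $\Delta(x_*)\neq0$.} The geodesic ends up in one block. There $p_x=x'/\Delta$ and $t'=\partial h/\partial p_t$ are bounded, and hence so is $t$.

\emph{(b) $x_*=x_h$ is a simple root.} The geodesic ends up in one chart (\ref{eq:Kruskal}). Write $\Delta=(x-x_h)\,\delta(x)$ and $E_h=E-\Omega_hL$, so that
\begin{equation} \label{eq:Wh}
W=(x^2+a^2)E_h+\Omega_h(x^2-x_h^2)L\ .
\end{equation}
In this chart $E_h=\kappa_h(Up_U-Vp_V)$ and $p_x=(Up_U+Vp_V)/(2UV)$. Substituting in (\ref{eq:h}) we get
\begin{equation} \label{eq:hK}
2h=\delta\,p_Up_V+w+K-kN\ ,\qquad w=\frac1\Delta\left(\frac{\delta^2E_h^2}{4\kappa_h^2}-W^2\right).
\end{equation}
The bracket vanishes at $x_h$ for all $E_h$ and $L$, because $\delta(x_h)=2\kappa_h(x_h^2+a^2)$. Hence $w$ is analytic, and $h=0$ implies that $p_Up_V$ is bounded.

Regard $h$ as a function of $x$, $E_h$, $p_Up_V$ and the angular variables and momenta. All of these are bounded, and therefore so are the partial derivatives $h_x$ and $h_{E_h}$. Hamilton's equations read
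\begin{align}
U'&=\tfrac12\delta\,p_V+\kappa_hh_{E_h}U\ ,& p_V'&=-h_xU+\kappa_hh_{E_h}p_V\ , \nonumber\\
V'&=\tfrac12\delta\,p_U-\kappa_hh_{E_h}V\ ,& p_U'&=-h_xV-\kappa_hh_{E_h}p_U\ . \label{eq:lin}
\end{align}
This is a linear system with bounded coefficients. By Gr\"onwall's inequality $U,V,p_U,p_V$ stay bounded. The argument includes geodesics that lie in a horizon or tend to a bifurcation sphere.

\emph{(c) $x_*=x_h$ is a double root.} In the charts (\ref{eq:EF}) the radial momentum is $\tilde p_x=p_x+sW/\Delta$, and
\begin{equation} \label{eq:hEF}
2h=\Delta\tilde p_x^2-2sW\tilde p_x+K-kN\ ,\qquad x'=\Delta\tilde p_x-sW\ .
\end{equation}
It suffices to bound $\tilde p_x$ in one chart, for then $\tilde t'$ is bounded too. Let $W_*$ be the limit of $W$.

If $W_*\neq0$, Eq.~(\ref{eq:geo}) shows that $x'\to-sW_*$ for one choice of $s$. Then $x$ is eventually strictly monotonic, and the geodesic stays in one block. In the chart with that value of $s$,
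\begin{equation}
\tilde p_x=\frac{K-kN}{sW-x'}
\end{equation}
is bounded.

If $W_*=0$, then $W=\cO(x-x_h)$, and (\ref{eq:geo}) gives $|x'|\leq c|x-x_h|$. Thus $x$ can tend to $x_h$ in a finite $\tau$-interval only if $x\equiv x_h$. The geodesic then lies in one horizon, where $\Delta_x=0$. There the equation $\tilde p_x'=sW_x\tilde p_x+kN_x/2$ is linear with bounded coefficients, so $\tilde p_x$ is again bounded.

The geodesic can be continued in every case, and (R2) follows.

\subsection{Properties of the solution: accelerated observers} \label{sec:acc}

Geodesic completeness does not imply (R3) \cite{Geroch}; for static Palatini geometries this criterion was studied in \cite{Accel}. Take a $C^2$ time-like curve with proper time $0\leq u<u_*<\infty$, unit tangent $v$, and acceleration $\cA$ of norm at most $\cA_0$. We must show that it has an endpoint.

The first two relations in (\ref{eq:geo}) are algebraic and still hold, with $k=-1$. The equations for $p_\mu'$ acquire the term $N\cA_\mu$. For any vector $\zeta$, the Cauchy-Schwarz inequality in the space orthogonal to $v$ gives
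\begin{equation} \label{eq:CS}
|g(\zeta,\cA)|\leq\cA_0\sqrt{g(\zeta,v)^2+g(\zeta,\zeta)}\ .
\end{equation}
For Killing fields this is the familiar bound on the rate at which a rocket can change its energy \cite{CGL}. We apply it to control
\begin{equation}
\cI=1+x^2+E^2+L^2+K\ .
\end{equation}

The key point is that, because $Q\neq0$, the field $\partial_t$ is time-like near the ring and its norm diverges there:
\begin{equation}
E^2\geq-g_{tt}=\frac{N(\Sigma-2Mx+Q^2)}{\Sigma^2}\geq\frac{c}{\Sigma^3}\qquad(\varrho\leq\varrho_0)\ .
\end{equation}
In that region $N$ and $|g_{\phi\phi}|$ are at most $c\Sigma^{-3}$. Outside it they are at most $c(1+x^2)$, and $g_{tt}$ is bounded. Consequently, along the whole curve,
\begin{equation} \label{eq:Ibounds}
\Sigma^{-1}\leq cN\ ,\qquad N\leq c\,\cI\ ,\qquad g_{\phi\phi}\leq c\,\cI\ ,\qquad g_{tt}\leq c\ .
\end{equation}

Taking $\zeta=\partial_t$ and $\zeta=\partial_\phi$ in (\ref{eq:CS}) yields $|dE/du|+|dL/du|\leq c\,\cI^{1/2}$. Since $\Delta$ is bounded below and $N\geq c(1+x^2)$, Eq.~(\ref{eq:geo}) yields $|dx/du|\leq c\,\cI^{1/2}$.

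To estimate $K$, let $v_\perp$ be the projection of $v$ on the space-like plane spanned by $e_2$ and $e_3$. This plane is orthogonal to the principal null directions and extends smoothly to the horizons and the axis. One has $g(v_\perp,v_\perp)=g(v_\perp,v)=K/N$, and the force contributes $2Ng(v_\perp,\cA)$ to $dK/du$. Combining (\ref{eq:dK}), (\ref{eq:CS}) and (\ref{eq:Ibounds}),
\begin{equation}
\left|\frac{dK}{du}\right|\leq2|a|\sqrt{\frac K\Sigma}+2\cA_0\sqrt{K^2+KN}\leq c\,\cI\ .
\end{equation}
Altogether $|d\cI/du|\leq c\,\cI$, so $\cI$ is bounded. It follows that $\Sigma$ is bounded below, that $K$ is bounded, and that $x$, $E$ and $L$ have limits.

We can now revisit the three cases of Sec.~\ref{sec:geo}. Case (a), and case (c) with $W_*\neq0$, did not use the equations for the momenta and are unchanged.

In case (b), the metric is analytic and invariant under $(U,V)\to(U/\lambda,\lambda V)$. Hence $g_{VV}=U^2b_1$ and $g_{UU}=V^2b_2$, with $b_1,b_2$ analytic functions of $x$ and $\theta$. Then (\ref{eq:CS}) gives $|\cA_V|\leq c(|p_V|+|U|)$ and $|\cA_U|\leq c(|p_U|+|V|)$. Gr\"onwall's inequality therefore still applies to (\ref{eq:lin}) with the force included.

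In case (c) with $W_*=0$, Eq.~(\ref{eq:Wh}) shows that $E_h\to0$. Near a double root $\Delta\geq0$, so $|x'|\leq|W|$. Moreover, by (\ref{eq:rot}) the squared norm of $\partial_t+\Omega_h\partial_\phi$ is $\cO((x-x_h)^2)$. Using (\ref{eq:Wh}) and (\ref{eq:CS}) we obtain
\begin{equation}
|x'|+|E_h'|\leq c\left(|x-x_h|+|E_h|\right).
\end{equation}
Both quantities on the right tend to zero in a finite interval, so they vanish identically on its final part. The curve would then lie in a null hypersurface, which is impossible for a time-like curve.

In all the cases that occur, the curve has bounded velocity in a compact part of a regular chart, and so it has an endpoint. This proves (R3). In summary, \emph{the solution (\ref{eq:rot}) is regular for all $M$ and $a$ and all $Q\neq0$}, including the extreme and horizonless configurations.

\section{Static solutions with an Euler-Heisenberg field} \label{sec:IV}

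\subsection{Derivation of the solution}

For $\beta>0$ the stress-energy tensor has a trace, and the two metrics are no longer conformal. We look for $P=\mathrm{diag}(P_+,P_+,P_-,P_-)$ and write
\begin{equation}
\ell^2P_\pm=n\mp m\ ,\qquad\tX=\ell^2X\ ,\qquad\tb=\beta/\ell^2\ .
\end{equation}
Then $\ell^2\cR=4n$ and $\ell^4\cQ=4(m^2+n^2)$, and the blocks of (\ref{eq:Z}) are
\begin{equation} \label{eq:Zpm}
Z_\pm=1-m^2-3n^2\pm2mn\ .
\end{equation}
The first of Eqs.~(\ref{eq:eom}) reads $Z_\pm P_\pm-f/2=T_\pm$. It is equivalent to the difference of these two equations together with the trace (\ref{eq:trace}), that is, to
\begin{equation} \label{eq:alg}
m(1-m^2-5n^2)=\tX(1+2\tb\tX)\ ,\qquad n(1+m^2+n^2)=\tb\tX^2\ .
\end{equation}

We solve (\ref{eq:alg}) using $m\in[0,1]$ as a parameter. The second equation has a unique real root $n(m,\tX)\geq0$, which is analytic and non-decreasing in $\tX\geq0$. The first one becomes
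\begin{equation}
\tX(1+2\tb\tX)+5m\,n(m,\tX)^2=m(1-m^2)\ .
\end{equation}
Its left-hand side vanishes at $\tX=0$ and has $\tX$-derivative at least $1$. There is thus a unique root $\tX(m)\geq0$. It is analytic on $[0,1]$ and positive inside, with simple zeros at both ends.

For $0<m<1$, the right-hand side of the first equation in (\ref{eq:alg}) exceeds twice that of the second. Hence $2n(1+m^2)<m(1-m^2-5n^2)$. Since $m(1-m^2)\leq2/(3\sqrt3)$, this implies
\begin{equation} \label{eq:ineq}
0\leq n<\frac m2\ ,\qquad n<\frac15\ ,\qquad1-m^2-5n^2>4n\ .
\end{equation}
In particular,
\begin{equation}
Z_+\geq Z_-=(1-m^2-5n^2)+2n^2-2mn>0\ .
\end{equation}
So $Z$ does not degenerate anywhere, whatever the value of $\beta$.

Next we take
\begin{equation}
ds_q^2=-A\,dt^2+\frac{dx^2}{A}+x^2d\Omega^2\ ,\qquad A=1-\frac{2\cM(x)}{x}\ .
\end{equation}
By (\ref{eq:q}), the space-time metric is
\begin{equation} \label{eq:static}
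ds^2=-\frac{A}{Z_-}\,dt^2+\frac{dx^2}{Z_-A}+r^2d\Omega^2\ ,\qquad x^2=r^2Z_+\ ,
\end{equation}
where $r(m)$ is given by (\ref{eq:NED}). We show in the next subsection that $x(m)$ is invertible. It only remains to impose that $P$ is the Ricci tensor of $q_{\mu\nu}$ with one index raised by $g^{\mu\nu}$. Since ${R^\theta}_\theta(q)=2\cM_x/x^2$ and ${R^t}_t(q)={R^x}_x(q)=\cM_{xx}/x$, this means
\begin{equation} \label{eq:Mx}
2\cM_x=r^2P_-\ ,\qquad\cM_{xx}=\frac{xP_+}{Z_-}\ .
\end{equation}

The second condition follows from the first. Indeed, $df=2Z_+dP_++2Z_-dP_-$ gives $dT_+=P_+dZ_+-Z_-dP_-$. The conservation law for $T_+$ then becomes
\begin{equation} \label{eq:identity}
P_+\,d(x^2)=Z_-\,d(r^2P_-)\ ,
\end{equation}
which is the required relation. All the field equations are therefore solved by (\ref{eq:static}) with
\begin{equation} \label{eq:M}
\cM(x)=M-\frac12\int_x^\infty r^2P_-\,dx\ ,
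\end{equation}
where the mass $M$ is a free constant.

\subsection{Properties of the solution: radial function}

Inserting $r^2=x^2/Z_+$ in (\ref{eq:identity}) we get
\begin{equation} \label{eq:dx}
(T_--T_+)\,d\ln x^2=-Z_+Z_-\,d(P_-/Z_+)\ .
\end{equation}
As $T_->T_+$, the function $x(m)$ has negative derivative provided that $(m+n)/Z_+$ has positive derivative. With a dot for $d/dm$,
\begin{equation}
Z_+^2\,\frac{d}{dm}\frac{m+n}{Z_+}=B_1+B_2\dot n\ ,
\end{equation}
where we define
\begin{equation}
B_1=1+m^2+2mn-5n^2\ ,\qquad B_2=1-3(m-n)^2+6n^2\ ,\qquad B_3=1-3m^2-5n^2\ .
\end{equation}
Differentiating (\ref{eq:alg}) and eliminating $\dot{\tX}$ gives
\begin{equation}
D\dot n=\gamma B_3-2mn\ ,\qquad D=1+m^2+3n^2+10\gamma mn\ ,\qquad\gamma=\frac{2\tb\tX}{1+4\tb\tX}\geq0\ .
\end{equation}
Hence
\begin{equation} \label{eq:pos}
D(B_1+B_2\dot n)=\left[B_1(1+m^2+3n^2)-2mnB_2\right]+\gamma\left[10mnB_1+B_2B_3\right].
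\end{equation}
By (\ref{eq:ineq}) we have $B_1\geq1$, $B_2<2$ and $mn<1/5$, so the first bracket exceeds $1/5$. Moreover $0\leq B_2-B_3=6mn+8n^2\leq10mn$, which gives
\begin{equation}
B_2B_3\geq-\frac14(B_2-B_3)^2\geq-25m^2n^2\geq-5mn\ .
\end{equation}
The second bracket is thus non-negative, and $\dot x<0$ on $(0,1)$ for every $\beta\geq0$.

The behaviour at the two ends follows from
\begin{equation}
x^4=\frac{\ell^2Q^2Z_+^2}{\tX(1+2\tb\tX)^2}\ .
\end{equation}
At $m=0$ one has $Z_\pm=1$, and $x^{-4}$ has a simple zero. At $m=1$, Eqs.~(\ref{eq:alg}) give $n=\cO(\tX^2)$ and $Z_\pm=\tX+\cO(\tX^2)$, so $x^4$ has a simple zero. Therefore $m(x)$ is analytic on all of $0<x<\infty$. It is analytic in $x^{-4}$ at infinity and in $x^4$ at the origin.

The radial function $r$ diverges at both ends, where $\tX\to0$, and it has a positive minimum in between: the wormhole throat. By (\ref{eq:Tpm}) and (\ref{eq:alg}), the energy density obeys $\kappa^2\rho\leq\frac32X(1+2\beta X)\leq1/(\sqrt3\,\ell^2)$, independently of $M$, $Q$ and $\beta$.

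\subsection{Properties of the solution: inner behaviour and horizons}

Expanding (\ref{eq:alg}) and (\ref{eq:M}) at large $x$, we find
\begin{equation}
A=1-\frac{2M}{x}+\frac{Q^2}{x^2}-\frac{\beta Q^4}{5x^6}+\cO(x^{-10})\ ,\qquad Z_\pm=1+\cO(x^{-8})\ .
\end{equation}
This is the Reissner-Nordstr\"om metric with the same EH correction as in \cite{GRG}. Near $x=0$ we have instead
\begin{equation} \label{eq:inner}
Z_\pm=\frac{x^4}{\ell^2Q^2}\left[1+\cO(x^4)\right],\qquad2\cM_x=\frac{Q^2}{x^2}\left[1+\cO(x^4)\right],
\end{equation}
where the brackets are analytic in $x^4$. No logarithm arises on integration, so $x^2A$ is analytic at $x=0$, with value $Q^2$. The inner region is again the Lifshitz end (\ref{eq:Lif}), for all $M$ and $\beta$.

Since $P_+<0$, Eq.~(\ref{eq:Mx}) gives $(xA)_{xx}=-2\cM_{xx}>0$. The function $xA$ is thus strictly convex, tends to $+\infty$ at both ends, and depends on $M$ only through the term $-2M$. Consequently there is a mass $M_e(Q,\beta,\ell)>0$ such that $A$ has two simple roots for $M>M_e$, one double root for $M=M_e$, and none for $M<M_e$. The maximal extension is assembled from blocks as for the Reissner-Nordstr\"om metric \cite{Walker}, using the charts (\ref{eq:EF}) and (\ref{eq:Kruskal}) with $a=0$ and $\Delta=x^2A$.

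\subsection{Properties of the solution: geodesic behaviour and regularity}

The inverse of the metric (\ref{eq:static}) can be written as
\begin{equation} \label{eq:invEH}
g^{\mu\nu}p_\mu p_\nu=\frac1N\left(\Delta p_x^2-\frac{W^2}{\Delta}+\omega K\right),\qquad\Delta=x^2A\ ,\quad N=\frac{x^2}{Z_-}\ ,\quad\omega=\frac{Z_+}{Z_-}\ ,
\end{equation}
with $W=x^2E$ and $K=J^2$. This is the structure of Sec.~\ref{sec:III} for $a=y=0$ and $\Sigma=x^2$, except for the factor $\omega(x)$.

By the last two subsections, $\Delta$, $\Sigma N$ and $\omega$ are analytic on $[0,\infty)$ and positive at $x=0$. At infinity $\Delta/x^2$, $N/x^2$ and $\omega$ tend to $1$. Hence $\omega$ and $N/(\Sigma+\Sigma^{-1})$ lie between positive constants, and $\Delta$ is bounded below. The roots of $\Delta$ are at most double, and $\Delta\geq0$ if a double root occurs. These are the only properties of $\Delta$ and $N$ used in Sec.~\ref{sec:III} when $a=0$, so we just need to follow the factor $\omega$ through the three proofs.

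In Sec.~\ref{sec:curv}, the vectors $\hat e_2$ and $\hat e_3$ are multiplied by $\omega^{1/2}$. This is an invertible element of $\cF$, so the structure functions remain in $\cF$.

In Sec.~\ref{sec:geo}, $K$ is now conserved, and it is replaced by $\omega K$ in $h$ and in the radial equation. This changes the estimates only by constants, and it adds the bounded term $\omega_xK/2$ to $h_x$.

In Sec.~\ref{sec:acc}, one has $-g_{tt}=N\Delta/\Sigma^2\geq c\Sigma^{-3}$ near $x=0$ and $g_{\phi\phi}\leq N/\omega$, so (\ref{eq:Ibounds}) holds. The force changes $K$ at a rate of at most $2\cA_0\sqrt{K^2+KN/\omega}\leq c\,\cI$. The rest of the argument is the same.

We conclude that \emph{the solution (\ref{eq:static}) is regular for all $M$, all $Q\neq0$ and all $\beta\geq0$}.

The conclusion also covers EH photons, whose effective geodesics in the geometries of \cite{GRG} were examined in \cite{Effective}. The inverse optical metric is obtained by multiplying the $(t,x)$ and angular blocks of (\ref{eq:invEH}) by $1+6\beta X$ and $1+2\beta X$, respectively. Both factors are positive, analytic in $x$ on $[0,\infty)$, and tend to $1$ at the two ends. They preserve the properties listed above, so the optical metric is geodesically complete too.

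\section{Conclusion and discussion} \label{sec:V}

We have shown that one cubic term in the Palatini action resolves the ring singularity of the Kerr-Newman black hole, with an ordinary Maxwell field as the source. The resulting metric (\ref{eq:rot}) is exact for every spin. It is complete for all geodesics and for observers of bounded acceleration, its curvature invariants of every order are bounded, and no relation among mass, spin and charge is required. For Maxwell fields, this gives a positive answer to the question on rotation raised in \cite{GRG}. In the static EH setting of that work, the same action yields complete solutions free of the curvature divergences found there.

The two mechanisms described in \cite{GRG} act here together. The radial function bounces at a smooth throat, and the would-be singularity is moved to infinite affine distance. The conformal factor grows as $\Sigma^{-2}$, which is just the rate needed to offset the Kerr-Newman curvature. That rate is not an input: it follows from the simple zero of $f_\cR$ at $\ell^4\cQ=4$. Terms of order $\cR^2$, such as the quadratic one of \cite{GRG}, can be added to the Lagrangian without spoiling the Maxwell solutions, since they and their first derivatives vanish at $\cR=0$.

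The results have definite limits. In vacuum the theory reduces to GR, so the charge cannot be dispensed with. Accordingly the bounds in (R1), unlike those in (\ref{eq:bounds}), depend on the parameters of the solution, as Eq.~(\ref{eq:Rlimit}) shows. Completeness refers to the metric $g_{\mu\nu}$, to which matter couples; the auxiliary metric $q_{\mu\nu}$ remains incomplete. The causal structure of (\ref{eq:rot}) is that of Kerr-Newman, including the Cauchy horizon and, for $a\neq0$, the closed time-like curves beyond it. Since the correspondence (\ref{eq:EM}) needs no symmetry, it carries over the perturbations of the Einstein-Maxwell solution, and we do not expect it to cure the instability of the inner horizon \cite{PI}. Removing that instability, and constructing rotating solutions with $\beta>0$, remain open problems.

\end{document}
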